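\documentclass[10pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Rational distances from the vertices of a rectangle]{Elementary constructions of points at
rational distances from the vertices of a rectangle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bremner and Ulas proved that, for a dense set of rational $a$, infinitely many points of $\Q^2$ lie at
rational distance from all four vertices of an $a\times 1$ rectangle. We deduce this from a single
quadratic identity. We also give short, self-contained proofs of their refinement to interior points,
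and of their two theorems on the unit square in $\Q^3$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Berry~\cite{Be} constructed infinitely many parametric families of points at rational distance from
three corners of the unit square. The question of whether a point of the plane can be at rational
distance from all four is Problem D19 of Guy~\cite{Guy}. Bremner and Ulas~\cite{BU} replaced the square
by an $a\times1$ rectangle. Their main theorem \cite[Theorem 2.1]{BU} states that the rational $a$ for
which this problem has infinitely many rational solutions are dense in $\R$. To prove it, they eliminate
variables to reach a two-parameter family of curves of genus three, locate degenerate members of the
family by a Gr\"obner basis computation, and parameterize the resulting conic.

In section~\ref{sec2} we prove the theorem in a few lines, for the same values of $a$. If the diagonal of
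the rectangle is rational, it is enough to project one vertex orthogonally onto a line through the
opposite vertex whose direction is a rational unit vector. The points obtained lie on the circumcircle.
That a circle carries infinite sets with rational mutual distances is classical; see Anning and
Erd\H{o}s~\cite{AE}. We claim no novelty for that idea, only for the observation that it gives the whole
theorem, with the direct verification below.

Bremner and Ulas went on to show that the points may be required to lie inside the rectangle
\cite[Theorem 2.5]{BU}. Here they use a construction of Shute and Yocom, an elliptic surface,
Silverman's specialization theorem, a density theorem of Hurwitz, and a study of a real branch of a
curve. We work instead on a midline of the rectangle. The closest earlier work is that of
Love~\cite{Lo}, whose ``adjacent rectangles'' problem leads to the same equations as ours. Using elliptic
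curves, he shows that they have infinitely many rational solutions, and he also proves density results in
the real topology. Our argument, which is also in section~\ref{sec2}, needs only a recurrence, the power
of $2$ in a denominator, and two inequalities.

The last two sections, which the rectangle theorems do not need, concern points of $\Q^3$ at rational
distance from the vertices of the unit square. In section~\ref{sec3} we prove that such points are dense
in the plane $x=\frac12$ \cite[Theorem 3.2]{BU}, using a family of conics in place of the theorems of
Mazur, Silverman and Hurwitz. In section~\ref{sec4} we deduce that the variety of all such points is
unirational over $\Q$ \cite[Theorem 4.1]{BU}, without a numerical starting point or Manin's theorem on
del Pezzo surfaces. The results of \cite{BU} on tetrahedra and cubes are not considered. Theorem numbers
in \cite{BU} refer to the arXiv version.

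\section{Points in $\Q^2$ and the vertices of a rectangle}\label{sec2}

For $a\in\Q$, write $\cR_a$ for the rectangle whose vertices are $P_1=(0,0)$, $P_2=(0,1)$, $P_3=(a,0)$,
$P_4=(a,1)$.

\begin{thm}[Bremner--Ulas]\label{main}
The numbers $a\in\Q$ for which infinitely many points of $\Q^2$ are at rational distance from all four
vertices of $\cR_a$ form a dense subset of $\R$.
\end{thm}

\begin{proof}
For rational $t>0$, the numbers $a=(1-t^2)/(2t)$ and $d=(1+t^2)/(2t)$ satisfy $a^2+1=d^2$. These $a$ are
dense in $\R$, since $t\mapsto(1-t^2)/(2t)$ maps $(0,\infty)$ continuously onto $\R$. Fix one of them.
Let $(c,s)$ be any of the infinitely many rational points with $c^2+s^2=1$ and $c>0$, and put
\[
M=(ac+s)\,(c,s)\in\Q^2.
\]
Resolving along the orthonormal vectors $(c,s)$ and $(-s,c)$ gives, for any point $(p,q)$,
\begin{equation}\label{identity}
|M-(p,q)|^2=\bigl((a-p)c+(1-q)s\bigr)^2+(ps-qc)^2 .
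\end{equation}
Hence the four distances
\[
|MP_1|=|ac+s|,\qquad |MP_2|=dc,\qquad |MP_3|=d|s|,\qquad |MP_4|=|as-c|
\]
are rational. Different vectors $(c,s)$ span different lines through the origin, and $M$ is the origin
for at most one of them. So the points $M$ are all distinct.
\end{proof}

\begin{rem}
This explains the conic found in \cite{BU}. With $P=|MP_1|$ and $Q=|MP_2|$, its equation is
$P^2+Q^2-2(a/d)PQ=1$, which is the cosine rule for an angle inscribed in the circumcircle on the chord
$P_1P_2$. Also, taking $a=1$ and $d=\sqrt2$ in (\ref{identity}) gives infinitely many rational points
whose distances to the vertices of the unit square lie in $\Q(\sqrt2)$. This contains
\cite[Theorem 2.3]{BU}.
\end{rem}

The circumcircle does not meet the interior of $\cR_a$, so the next result calls for a different
construction.

\begin{thm}[Bremner--Ulas]\label{inside}
The positive $a\in\Q$ for which infinitely many rational points in the interior of $\cR_a$ are at
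rational distance from all four vertices form a dense subset of $\R_+$.
\end{thm}

\begin{proof}
The similarity $(x,y)\mapsto(y/a,x/a)$ carries $\cR_a$ to $\cR_{1/a}$, so it suffices to find suitable
$a$ forming a dense subset of $(1,\infty)$. Quotients of odd integers are dense in $\R$, and we may
therefore take
\[
a=\frac{m^2-n^2}{4mn}>1,\qquad m,n\ \text{odd and positive}.
\]
After a translation and a dilation by $2$, the vertices of the rectangle are $(\pm a,\pm1)$. The
distances from $(x,0)$ to the vertices are then
\[
P=\sqrt{(x-a)^2+1},\qquad Q=\sqrt{(x+a)^2+1}.
\]
Call $x$ \emph{good} if $x,P,Q$ are rational. We need infinitely many good $x$ with $0<x<a$.

Let $d=\sqrt{a^2+1}$, which need not be rational, and note that
\begin{equation}\label{PQ}
(PQ)^2=(x^2+d^2)^2-4a^2x^2=(x^2-d^2)^2+4x^2.
\end{equation}
For $x>0$ put
\[
u=\frac{x^2+d^2}{2x},\qquad v=\frac{x^2-d^2}{PQ},\qquad f(x)=|uv|=\frac{|x^4-d^4|}{2xPQ}.
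\]
By (\ref{PQ}), both $v^2(u^2-a^2)$ and $u^2-d^2$ equal $(x^2-d^2)^2/(4x^2)$. Their equality can be
written as
\begin{equation}\label{dup}
(uv\pm a)^2+1=(u\pm av)^2.
\end{equation}
Thus $f(x)$ is good whenever $x>0$ is good. The number $x_0=a$ is good, with $P=1$ and
$Q=(m^2+n^2)/(2mn)$, and we define $x_{j+1}=f(x_j)$.

We first show that the $x_j$ are non-zero (so that the sequence is defined) and distinct. Let $\ord$ be
the $2$-adic valuation. We have $\ord a\ge1$, since $8\mid m^2-n^2$. At $x_0$ we have $\ord Q=0$, so
$x_1=(2a^2+1)/(2aQ)$ has negative valuation. If $x>0$ is good and $\ord x=-k<0$, then
$\ord P=\ord Q=-k$, and
\[
\ord f(x)=-4k-(1-3k)=-k-1 .
\]
So the valuations of the $x_j$ are finite and strictly decreasing.

It remains to show that $x_j<a$ infinitely often. If $a\le x<d$, then $0<d^2-x^2\le1$, $P\ge1$ and
$Q>2a$, whence
\begin{equation}\label{near}
f(x)<\frac{2d^2}{4a^2}<1<a .
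\end{equation}
If $x\ge d$, then $0<u\le x$. Since $v^2<1$ by (\ref{PQ}), it follows from (\ref{dup}) that
\begin{equation}\label{far}
f(x)^2=u^2-1-a^2(1-v^2)<x^2-1 .
\end{equation}
Suppose that $x_j\ge a$ for all large $j$. Then (\ref{near}) forces $x_j\ge d$ for all large $j$, and
(\ref{far}) makes $x_j^2$ eventually negative, which is absurd.
\end{proof}

\begin{rem}
The map $f$ is, up to sign, the classical duplication formula on the quartic
$Y^2=(x^2+d^2)^2-4a^2x^2$, and the growth of denominators is the device familiar from the Nagell--Lutz
theorem. As an example, $(m,n)=(5,1)$ gives $a=6/5$ and $x_1=97/156$. This corresponds to the point
$(1421/1560,\,1/2)$ of $\cR_{6/5}$, at distances $1621/1560$ and $901/1560$ from the vertices.

Theorem~\ref{inside} is the statement in \cite{BU}, but the examples differ. There $a^2+1$ is a square
and the four distances are in general distinct. Here $4a^2+1$ is a square (for $a>1$) and the distances
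are equal in pairs.
\end{rem}

\section{Points on the plane $x=\frac12$ and the vertices of the unit square}\label{sec3}

From now on, $A=\{(0,0,0),(0,1,0),(1,0,0),(1,1,0)\}$. We fix the difference of two distances, as
Corvaja, Turchet and Zannier~\cite{CTZ} do for the problem of two given points in the plane.

\begin{thm}[Bremner--Ulas]\label{plane}
The rational points of the plane $x=\frac12$ that are at rational distance from every point of $A$ are
dense in that plane.
\end{thm}

\begin{proof}
For real $k>0$ and $w\ne0$, put
\begin{equation}\label{param}
\begin{gathered}
c=\frac{1-k^2}{1+k^2},\qquad s=\frac{2k}{1+k^2},\qquad
\sigma=\frac1{2s}\Bigl(w+\frac{1+s^2}{w}\Bigr),\\
y=\frac{1+c\sigma}{2},\qquad z=\frac14\Bigl(w-\frac{1+s^2}{w}\Bigr).
\end{gathered}
\end{equation}
Then
\begin{equation}\label{conic}
(s\sigma+2z)(s\sigma-2z)=1+s^2 .
\end{equation}
Given that $c^2+s^2=1$ and $2y=1+c\sigma$, equation (\ref{conic}) is equivalent to each of
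\begin{equation}\label{two}
\tfrac14+y^2+z^2=\Bigl(\frac{\sigma+c}{2}\Bigr)^2,\qquad
\tfrac14+(1-y)^2+z^2=\Bigl(\frac{\sigma-c}{2}\Bigr)^2 .
\end{equation}
So rational $k,w$ give a rational point $(\frac12,y,z)$ at rational distance from every point of $A$.
By continuity, it suffices to show that real $k,w$ give every point of the plane.

Let $P,R$ be the distances from a real point $(\frac12,y,z)$ to $(0,0,0)$ and $(0,1,0)$. Set
$\sigma=P+R$ and $c=P-R$. The three points are not collinear, so $|c|<1$, and $c$ and $s=\sqrt{1-c^2}$
arise from some $k>0$. Now $c\sigma=P^2-R^2=2y-1$ and (\ref{two}) holds, hence so does (\ref{conic}).
Taking $w=s\sigma+2z$ gives (\ref{param}).
\end{proof}

\section{General points in $\Q^3$ and the vertices of the unit square}\label{sec4}

The points of $\Q^3$ at rational distance from every point of $A$ are parameterized by the variety
\[
\cV:\quad
\begin{cases}
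x^2+y^2+z^2=P^2, & (1-x)^2+y^2+z^2=Q^2,\\
x^2+(1-y)^2+z^2=R^2, & (1-x)^2+(1-y)^2+z^2=S^2.
\end{cases}
\]
The four left-hand sides are non-proportional irreducible elements of $\C[x,y,z]$, so they are
independent modulo squares, and $\cV$ is an irreducible threefold.

We keep the coordinates of \cite{BU}. We also use Fermat's device of matching a square root to second
order, which is applied there at a numerical point. Applying it at the generic point of the surface of
section~\ref{sec3} gives three parameters at once.

\begin{thm}[Bremner--Ulas]\label{uni}
The variety $\cV$ is unirational over $\Q$.
\end{thm}

\begin{proof}
On $\cV$ we have $2x-1=P^2-Q^2=R^2-S^2$ and $2y-1=P^2-R^2$. The substitution
\[
P=uX+Y,\quad Q=uX-Y,\quad R=uY+X,\quad S=uY-X,\quad V=2z
\]
is invertible where $R\neq S$, and shows that $\cV$ is birational over $\Q$ to the irreducible threefold
$\cS:\ V^2=G(u,X,Y)$, where
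\[
G=-2+2(u^2+1)(X^2+Y^2)-(u^2-1)^2(X^2-Y^2)^2-16u^2X^2Y^2 .
\]
Regard $k,w$ in (\ref{param}) as indeterminates, and let $K=\Q(k,w)$. By (\ref{two}), $\cS$ has the
$K$-rational point
\begin{equation}\label{base}
(u_0,X_0,0,V_0)=\Bigl(\frac{\sigma+c}{\sigma-c},\ \frac{\sigma-c}{2},\ 0,\ 2z\Bigr),
\qquad V_0\ne0 .
\end{equation}
The functions $y,z$ of (\ref{param}) take all pairs of real values, and $y,z^2\in\Q(u_0,X_0)$. Hence
$u_0,X_0$ are algebraically independent, and (\ref{base}) parameterizes a surface $\cS_0\subset\cS$.

The quartic $g(\xi,\eta)=G(u_0,X_0+\xi,\eta)$ is even in $\eta$ and has constant term $V_0^2$. Let
$W\in K[\xi,\eta]$ consist of the terms of degree at most $2$ in the power series
$\sqrt g=V_0+\cdots$. Then
\[
g-W^2=F_3(\xi,\eta)+F_4(\xi,\eta),
\]
where $F_i$ is a form of degree $i$, even in $\eta$. In particular $F_3(0,1)=0$. If $\beta$ is the
coefficient of $\eta^2$ in $W$, then $F_4(0,1)=-(u_0^2-1)^2-\beta^2$, which is non-zero because $-1$ is
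not a square in $K$.

Moreover $F_3\ne0$. Indeed, put $h=G(u,X,0)$, and let primes denote derivatives with respect to $X$. The
coefficient of $\xi^3$ in $F_3$ is the value at $(u_0,X_0)$ of
\[
\tfrac13\sqrt h\,\bigl(\sqrt h\bigr)'''=\frac{4h^2h'''-6hh'h''+3(h')^3}{24h^2}.
\]
At $u=1$ we have $h=4X^2-2$, and the numerator is $768X$. So the numerator is a non-zero element of
$\Q[u,X]$, and cannot vanish at $(u_0,X_0)$.

Consequently $T=-F_3(t,1)/F_4(t,1)$ is a non-zero element of $K(t)$ which vanishes at $t=0$. It satisfies
$g(tT,T)=W(tT,T)^2$, so
\[
(k,w,t)\longmapsto(u,X,Y,V)=\bigl(u_0,\ X_0+tT,\ T,\ W(tT,T)\bigr)
\]
is a rational map from affine $3$-space to $\cS$, defined over $\Q$. The Zariski closure of its image is
irreducible. It contains $\cS_0$, as we see on setting $t=0$, and it is larger than $\cS_0$, since $Y=T$
is not identically zero. It therefore has dimension $3$, and the map is dominant.
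\end{proof}

\end{document}
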